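\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\h{\mathfrak h}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\Drond{\mathscr D}
\def\Dt{\mathfrak D}
\def\Kt{\mathfrak K}
\def\Xt{\mathfrak X}
\def\vv{\mathsf v}
\def\ltwo{\mathrm L^2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Wave operators for a periodic surface potential on the discrete half-space:
A short proof without resolvent expansions}
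\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Nguyen, Richard and Tiedra de Aldecoa for the
wave operators of the discrete Neumann Laplacian with a periodic boundary potential.
In the position representation, the open channels produce the main term and the closed
channels produce the remainder. Conservation of flux and the absence of poles of order
one half then replace the resolvent expansions at thresholds. The argument also shows
that the remainder is Hilbert--Schmidt in all nondegenerate cases.
\end{abstract}

\textbf{2010 Mathematics Subject Classification:} 81Q10, 47A40

\smallskip

\textbf{Keywords:} wave operators, discrete Laplacian, surface potential, thresholds,
Hilbert--Schmidt operators.

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

A potential carried by the boundary of a half-space reflects the waves coming from the
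bulk, and it may also trap waves along the boundary, see for instance
\cite{BBP03,Fra03,JL00}. When the potential is periodic, the problem splits into
multichannel problems on a half-line, with thresholds embedded in the continuous
spectrum. For a two-dimensional lattice model of this kind, Nguyen, Richard and Tiedra
de Aldecoa \cite{NRT} expressed the wave operators in terms of the scattering
operator, up to a remainder which is compact outside one degenerate case. The purpose
of this note is to give a much shorter proof of their theorem.

The model is the following. Let $\N:=\{0,1,\dots\}$, let $\Delta_\Z$ be the sum of the
two shifts in $\ell^2(\Z)$, and let $\Delta_{\rm N}$ be the Jacobi matrix in
$\ell^2(\N)$ with zero diagonal and off-diagonal entries $2^{1/2},1,1,\dots$ Given a
nonzero function $v:\Z\to\R$ of period $N\ge2$, we set in $\ell^2(\Z\times\N)$
$$
H_0:=\Delta_\Z\otimes1+1\otimes\Delta_{\rm N},\qquad
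(H\psi)(x,n):=(H_0\psi)(x,n)+\delta_{0,n}\,v(x)\,\psi(x,0).
$$
A unitary operator $\G$, recalled in Section \ref{sec_direct}, decomposes $H_0$ and
$H$ into fibres $H_0^\theta$ and $H^\theta$, $\theta\in[0,2\pi]$, which act in
$\h:=\ltwo\big([0,\pi),\tfrac{\d\omega}\pi;\C^N\big)$. The operator $H_0^\theta$ is
purely absolutely continuous and $H^\theta-H_0^\theta$ has finite rank. By the
Kato--Rosenblum theorem \cite[Thm.~X.4.4]{Kat95}, the limits
$$
W_\pm^\theta:=\slim_{t\to\pm\infty}\e^{itH^\theta}\e^{-itH_0^\theta}
$$
exist and are isometries with the same range. Hence
$S^\theta:=(W_+^\theta)^*W_-^\theta$ is unitary, commutes with $H_0^\theta$, and
satisfies $W_-^\theta=W_+^\theta S^\theta$. We use nothing else from scattering
theory.

To state the result, let $\U:\h\to\ltwo(\R;\C^N)$ be the unitary operator
$$
(\U f)(s):=\big(\pi\cosh(s)\big)^{-1/2}f\big(\arccos(\tanh(s))\big),
$$
which is the product $\mathcal V^\theta\mathscr F^\theta$ of \cite{NRT}. We set
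$\Xt:=\U^*X\U$ and $\Dt:=\U^*D\U$, where $X$ is the multiplication by $s$ and
$D:=-i\frac\d{\d s}$. As in \cite{NRT}, the \emph{degenerate case} is the one where
$\theta=0$ (or $\theta=2\pi$, which gives the same fibre), $N$ is even, and $v$
vanishes on all even integers or on all odd integers.

\begin{Theorem}\label{thm_fibre}
For every $\theta\in[0,2\pi]$,
\begin{equation}\label{eq_main}
W_-^\theta-1
=\tfrac12\big(1-\tanh(\pi\Dt)-i\cosh(\pi\Dt)^{-1}\tanh(\Xt)\big)(S^\theta-1)
+\Kt^\theta.
\end{equation}
The operator $\Kt^\theta$ is always bounded. In the nondegenerate cases it is
Hilbert--Schmidt, and in particular compact.
\end{Theorem}

\begin{Theorem}\label{thm_full}
The wave operators $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$ exist, and
$$
\G(W_--1)\G^*=\int_{[0,2\pi]}^\oplus
\Big(\tfrac12\big(1-\tanh(\pi\Dt)-i\cosh(\pi\Dt)^{-1}\tanh(\Xt)\big)(S^\theta-1)
+\Kt^\theta\Big)\tfrac{\d\theta}{2\pi}.
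$$
\end{Theorem}

With ``compact'' in place of ``Hilbert--Schmidt'', these are Theorems 1.5 and 1.6 of
\cite{NRT}. The proof given there, which is the only one we know of, starts from
resolvent expansions at thresholds, obtained by iterating the inversion scheme of
\cite{JN01,RT16} three times. Commutator estimates then yield the continuity of a
factor in the remainder, the compactness of another factor is obtained from the
dilation group, and bands which touch require a further analysis. The works
\cite{APRR,NPR} on Levinson's theorem take the formula from \cite{NRT} as an input.

Our proof has three steps.
\begin{enumerate}
\item At distance $n$ from the boundary, the scattered wave in channel $k$ is a
multiple of $w_k^n$, with $|w_k|=1$ if the channel is open and $w_k\in(-1,1)$ if it is
closed. The open channels give exactly $\frac12(1-iU)(S^\theta-1)$, where $U$ turns
sines into cosines (Proposition \ref{prop_split}).
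\item The closed channels give an operator whose Hilbert--Schmidt norm is a geometric
series (Proposition \ref{prop_HS}). The norm is finite as soon as certain entries of
one $N\times N$ matrix are bounded near the thresholds. These entries are meromorphic
in the square root $\kappa$ of the distance to the threshold, and conservation of flux
bounds them by $C|\kappa|^{-1/2}$ along a ray. So they have no pole (Lemma
\ref{lemma_flux}). For bands which touch, it is enough to compute the kernel of the
inverse of this matrix (Proposition \ref{prop_bounded}).
\item A comparison of two explicit integral kernels identifies $\frac12(1-iU)$ with
the prefactor in \eqref{eq_main}, up to a Hilbert--Schmidt operator (Lemma
\ref{lemma_U}).
\end{enumerate}
Two complements, which the proof does not need, follow from the same formulas: the
continuity of the scattering matrix (Remark \ref{rem_cont}), and the non-compactness
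of $\Kt^0$ in the degenerate case (Proposition \ref{prop_degenerate}). Both facts are
known, see \cite{NRT,NPR}. We do not rederive the resolvent expansions of \cite{NRT},
nor the values given there for the limits of the scattering matrix.

Several ingredients come from earlier work. The closest in method is the paper of
Inoue and Tsuzu \cite{IT19} on the discrete half-line, where there is a single channel
and no embedded threshold. They split the generalised eigenfunctions in the position
representation, obtain a main term built from sine and cosine transforms, and bound
the rest in Hilbert--Schmidt norm. Kellendonk and Richard \cite{KR08} had used a
similar strategy on the real line. The rescaled energy variable $s$ goes back to
\cite{BSB}, and the kernel of $U$ in this variable appears, up to an adjoint, in
\cite{IT19,NRT}. Conservation of flux and meromorphic continuation in $\kappa$ are
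classical tools for waveguides and cylindrical ends, see \cite{Chr02,Mel93}. Our
contribution is to combine these tools so as to control the closed channels.

\section{Direct integral decomposition}\label{sec_direct}

We recall the decomposition used in \cite[Sec.~2]{NRT}. The functions $c_0:=1$ and
$c_n(\omega):=2^{1/2}\cos(n\omega)$, $n\ge1$, form an orthonormal basis of
$\ltwo\big([0,\pi),\frac{\d\omega}\pi\big)$, in which the multiplication by
$2\cos(\omega)$ has matrix $\Delta_{\rm N}$. Therefore the map
$$
(\G\psi)(\theta,\omega)(x):=\sum_{p\in\Z}\sum_{n\in\N}
\e^{-ip\theta}c_n(\omega)\,\psi(pN+x,n),\quad x\in\{1,\dots,N\},
$$
is unitary from $\ell^2(\Z\times\N)$ to
$\int_{[0,2\pi]}^\oplus\h\,\frac{\d\theta}{2\pi}$, and it transforms $H_0$ and $H$
into the direct integrals of
$$
H_0^\theta:=2\cos(\omega)+A^\theta
\quad\hbox{and}\quad
H^\theta:=H_0^\theta+\gamma_0^*\,\vv\,\gamma_0.
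$$
Here $\vv:=\diag\big(v(1),\dots,v(N)\big)$, the matrix $A^\theta$ acts on
$\eta\in\C^N$ by $(A^\theta\eta)(x):=\eta(x+1)+\eta(x-1)$ with the convention
$\eta(x+N)=\e^{i\theta}\eta(x)$, and
$$
\gamma_nf:=\int_0^\pi\cos(n\omega)f(\omega)\,\tfrac{\d\omega}\pi\in\C^N,
\quad f\in\h,~n\in\N.
$$
Note that $\gamma_0^*\eta$ is the constant function $\eta$, and that
\begin{equation}\label{eq_parseval}
\|f\|^2=\|\gamma_0f\|^2+2\sum_{n\ge1}\|\gamma_nf\|^2.
\end{equation}

Since $A^0=A^{2\pi}$, we fix from now on $\theta\in[0,2\pi)$. We keep the superscript
$\theta$ on operators in $\h$ and omit it on most other objects. The vectors
$\xi_j(x):=N^{-1/2}\e^{i(\theta+2\pi j)x/N}$, $j\in\{1,\dots,N\}$, form an orthonormal
basis of eigenvectors of $A^\theta$, with eigenvalues
$$
\lambda_j:=2\cos\big(\tfrac{\theta+2\pi j}N\big).
$$
\emph{The subscripts $j,k,l$ on vectors and matrices always refer to this basis}, and
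scalar products are linear in the second argument. Channel $j$ is open at the energies
in the band $I_j:=(\lambda_j-2,\lambda_j+2)\subset[-4,4]$. The endpoints of the bands
are the thresholds.

\section{Analysis of the fibres}\label{sec_fibres}

\subsection{The resolvent}

For $z\in\C\setminus\R$, let $w_j(z)$ be the root of $w+w^{-1}=z-\lambda_j$ with
$|w|<1$, and set
$$
q_j(z):=w_j(z)-w_j(z)^{-1},\quad\hbox{so that}\quad q_j(z)^2=(z-\lambda_j)^2-4.
$$
Let $w(z)$ and $Q(z)$ be the matrices with $w(z)\xi_j=w_j(z)\xi_j$ and
$Q(z)\xi_j=q_j(z)\xi_j$. Since
$\im(w_j\pm w_j^{-1})=(1\mp|w_j|^{-2})\im(w_j)$, the numbers $\im q_j(z)$ and $\im z$
have opposite signs. Thus $Q(z)+\vv$ has a definite imaginary part, and we can define
$$
m(z):=\big(Q(z)+\vv\big)^{-1}.
$$

\begin{Lemma}\label{lemma_resolvent}
For $z\in\C\setminus\R$ and $n\in\N$, one has
$\gamma_n(H^\theta-z)^{-1}\gamma_0^*=w(z)^nm(z)$.
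\end{Lemma}

\begin{proof}
Given $\eta\in\C^N$, define $g\in\h$ by the Poisson kernel
$$
g_j(\omega):=\Big(1+2\sum_{n\ge1}w_j^n\cos(n\omega)\Big)\eta_j
=\frac{q_j\,\eta_j}{2\cos(\omega)+\lambda_j-z}\,.
$$
Then $\gamma_ng=w^n\eta$ and $(H^\theta-z)g=\gamma_0^*(Q+\vv)\eta$.
\end{proof}

The functions $w_j$ and $q_j$ extend continuously to $\R$ from either half-plane. For
real $\lambda$, the notations $w(\lambda)$, $Q(\lambda)$, $m(\lambda)$ stand for the
limits from above, and the limits from below are their adjoints. One has
\begin{equation}\label{eq_boundary}
\begin{cases}
w_j(\lambda)=\e^{-i\omega},\quad q_j(\lambda)=-2i\sin(\omega)=-i|q_j(\lambda)|
&\hbox{if $\lambda=\lambda_j+2\cos(\omega)$, $\omega\in(0,\pi)$,}\\
w_j(\lambda)\in[-1,1],\quad q_j(\lambda)\in\R
&\hbox{if $\lambda\notin I_j$.}
\end{cases}
\end{equation}
It follows that the flux identity
\begin{equation}\label{eq_flux}
-\im\big\langle u,(Q(\lambda)+\vv)u\big\rangle
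=\sum_{\{l\mid\lambda\in I_l\}}|q_l(\lambda)|\,|u_l|^2
\end{equation}
holds for all $u\in\C^N$ and $\lambda\in\R$.

\subsection{Behaviour at thresholds}

Let $\Sigma$ consist of the thresholds and of the points $\lambda\in[-4,4]$ where
$Q(\lambda)+\vv$ is not invertible. Near a point $\tau\in\R$ we write
$z=\tau+\kappa^2$ with $\kappa$ in the first quadrant. The real energies on the two
sides of $\tau$ correspond to the two rays which bound the quadrant.

\begin{Lemma}\label{lemma_mero}
For each $\tau\in\R$, the function $\kappa\mapsto Q(\tau+\kappa^2)$ extends
holomorphically, and the function $\kappa\mapsto m(\tau+\kappa^2)$ extends
meromorphically, to a disc centred at $0$. Moreover, $\Sigma$ is finite.
\end{Lemma}

\begin{proof}
The polynomial $(\tau+\kappa^2-\lambda_j)^2-4$ vanishes to order $0$ or $2$ at
$\kappa=0$. So it has a holomorphic square root near $0$, which we can choose equal to
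$q_j(\tau+\kappa^2)$ in the quadrant. The determinant of $Q(\tau+\kappa^2)+\vv$ is
then holomorphic, and it is nonzero inside the quadrant. Cramer's rule gives the claim
on $m$. Since the determinant has no zero in a punctured disc, $\Sigma$ cannot
accumulate at $\tau$. Being bounded, $\Sigma$ is finite.
\end{proof}

The next lemma is the one which replaces the resolvent expansions.

\begin{Lemma}\label{lemma_flux}
Let $j,k\in\{1,\dots,N\}$.
\begin{enumerate}
\item[(a)] On $(I_j\cap I_k)\setminus\Sigma$, one has $|q_jq_k|\,|m_{kj}|^2\le1$.
\item[(b)] If $\tau$ belongs to one of the bands $I_j,I_k$ and to the closure of the
other, then $m_{kj}(\tau+\kappa^2)$ is holomorphic at $\kappa=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $u:=m(\lambda)\xi_j$, the left side of \eqref{eq_flux} is at most $|u_j|$.
Keeping only the term $l=j$ on the right gives $|u_j|\le|q_j|^{-1}$. Keeping only the
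term $l=k$ then gives $|q_k|\,|u_k|^2\le|q_j|^{-1}$.

(b) At least one of the two rays corresponds to energies in $I_j\cap I_k$. Along this
ray $|q_jq_k|\ge c\,|\kappa|$ for some $c>0$, so $m_{kj}=O(|\kappa|^{-1/2})$ by (a).
This rules out a pole.
\end{proof}

\begin{Proposition}\label{prop_bounded}
In the nondegenerate cases, if $\lambda_j\ne\lambda_k$ and if $\tau\in\overline{I_j}$
is an endpoint of $I_k$, then $m_{kj}$ is bounded near $\tau$.
\end{Proposition}

\begin{proof}
If $\tau\in I_j$, apply Lemma \ref{lemma_flux}(b). Otherwise $\tau$ is an endpoint of
both bands, and $|\lambda_j-\lambda_k|=4$. This forces $\theta=0$, $N$ even,
$\{j,k\}=\{N,N/2\}$ and $\tau=0$. Then $q_N(0)=q_{N/2}(0)=0$, and $0\in I_l$ for all
other $l$. By \eqref{eq_flux}, the kernel of $Q(0)+\vv$ lies in
$\spn\{\xi_N,\xi_{N/2}\}$. Since $Q(0)$ vanishes on this plane, we get
\begin{equation}\label{eq_kernel}
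\ker\big(Q(0)+\vv\big)=\ker(\vv)\cap\spn\{\xi_N,\xi_{N/2}\}.
\end{equation}
The plane consists of the vectors taking one value on the even sites and one value on
the odd sites. So \eqref{eq_kernel} is nonzero only in the degenerate case. In the
other cases $Q(0)+\vv$ is invertible, and $m$ is continuous at $0$.
\end{proof}

\subsection{The scattering matrix}

For $f\in\h$, we pass to the energy variable by setting
$$
\hat f_j\big(\lambda_j+2\cos(\omega)\big):=f_j(\omega),\qquad
\hat f_j(\lambda):=0\quad\hbox{if $\lambda\notin I_j$.}
$$
Then $H_0^\theta$ acts on $\hat f$ as the multiplication by $\lambda$. Since
$|\d\lambda|=|q_j|\,\d\omega$ in channel $j$, we have
\begin{equation}\label{eq_energy}
\|f\|^2=\frac1\pi\sum_j\int_{I_j}|q_j|^{-1}|\hat f_j|^2\,\d\lambda
\quad\hbox{and}\quad
\gamma_0f=\frac1\pi\int_\R|Q|^{-1}\hat f\,\d\lambda.
\end{equation}
Let $\Drond$ be the set of $f\in\h$ such that $\hat f$ vanishes near $\Sigma$. It is
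dense in $\h$, and it is invariant under $S^\theta$ and under the spectral projections
of $H_0^\theta$. The following lemma is the Lippmann--Schwinger formula for our model.

\begin{Lemma}\label{lemma_LS}
For $f\in\Drond$ and $n\in\N$,
\begin{equation}\label{eq_LS}
\gamma_n(W_\mp^\theta-1)f
=\pm\frac1{\pi i}\int_\R\big(w^n(m-Q^{-1})\big)(\lambda\pm i0)\,\hat f(\lambda)\,
\d\lambda.
\end{equation}
In particular,
\begin{equation}\label{eq_LS0}
\gamma_0W_\mp^\theta f
=\pm\frac1{\pi i}\int_\R m(\lambda\pm i0)\,\hat f(\lambda)\,\d\lambda.
\end{equation}
\end{Lemma}

\begin{proof}
We write $W_\mp^\theta f$ as the limit of the Abel means
$\varepsilon\int_0^\infty\e^{-\varepsilon t}\e^{\mp itH^\theta}\e^{\pm itH_0^\theta}
f\,\d t$ and integrate by parts. With \eqref{eq_energy} and Fubini's theorem, this
gives
\begin{align*}
(W_\mp^\theta-1)f
&=\mp i\lim_{\varepsilon\searrow0}\int_0^\infty\e^{-\varepsilon t}
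\e^{\mp itH^\theta}\gamma_0^*\,\vv\,\gamma_0\,\e^{\pm itH_0^\theta}f\,\d t\\
&=-\frac1\pi\lim_{\varepsilon\searrow0}\int_\R
(H^\theta-\lambda\mp i\varepsilon)^{-1}\gamma_0^*\,\vv\,|Q(\lambda)|^{-1}
\hat f(\lambda)\,\d\lambda.
\end{align*}
Now apply $\gamma_n$ and Lemma \ref{lemma_resolvent}. The matrices
$(w^nm)(\lambda\pm i\varepsilon)$ converge uniformly on the support of $\hat f$, which
is a compact subset of $[-4,4]\setminus\Sigma$. To obtain \eqref{eq_LS}, use
$m\,\vv\,Q^{-1}=Q^{-1}-m$ together with the relation
$|Q(\lambda)|^{-1}\hat f(\lambda)=\mp i\,Q(\lambda\pm i0)^{-1}\hat f(\lambda)$, which
follows from \eqref{eq_boundary}. The same relation and \eqref{eq_energy} give
\eqref{eq_LS0}.
\end{proof}

\begin{Lemma}\label{lemma_S}
Let $f\in\Drond$ and $g:=(S^\theta-1)f$. Then
$\hat g_k=2q_k\big((m-Q^{-1})\hat f\,\big)_k$ a.e.\ on $I_k$.
\end{Lemma}

\begin{proof}
Apply \eqref{eq_LS0} to both sides of
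$\gamma_0W_-^\theta=\gamma_0W_+^\theta S^\theta$, evaluated at the vectors
$\chi_B(H_0^\theta)f$ for all Borel sets $B$. We find $m\hat f=-m^*(\hat f+\hat g)$
almost everywhere. Since $(m^*)^{-1}=m^{-1}-(Q-Q^*)$, it follows that
$\hat g=(Q-Q^*)m\hat f-2\hat f$. Finally, $q_k-\overline{q_k}=2q_k$ on $I_k$.
\end{proof}

\begin{Remark}\label{rem_cont}
In the unitary normalisation $\pi^{-1/2}|Q|^{-1/2}\hat f$ used in \cite{NRT}, Lemma
\ref{lemma_S} says that the scattering matrix has entries
$$
S^\theta(\lambda)_{kj}
=-\delta_{kj}-2i\,|q_k(\lambda)q_j(\lambda)|^{1/2}m_{kj}(\lambda),
\quad\lambda\in(I_j\cap I_k)\setminus\Sigma.
$$
Each entry extends continuously to every point $\tau$ of the closure of $I_j\cap I_k$.
If $\tau\in I_j\cup I_k$, this follows from Lemma \ref{lemma_flux}(b). Otherwise
$I_j=I_k$, and the entry equals $-\delta_{kj}+2q_jm_{kj}$. This function is
meromorphic in $\kappa$ and bounded along a ray by Lemma \ref{lemma_flux}(a), hence
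holomorphic at $\kappa=0$. We thus recover Theorems 1.3 and 1.4 of \cite{NRT}.
\end{Remark}

\section{Structure of the wave operators}\label{sec_structure}

\subsection{Main term: the open channels}

Let $U$ be the isometry of $\h$ which maps $\sin(n\omega)\eta$ to $\cos(n\omega)\eta$
for all $n\ge1$ and $\eta\in\C^N$. For all $g\in\h$ and $n\in\N$, one has
$\gamma_nUg=\int_0^\pi\sin(n\omega)g(\omega)\frac{\d\omega}\pi$, and thus
\begin{equation}\label{eq_U}
\gamma_n(1-iU)g=\int_0^\pi\e^{-in\omega}g(\omega)\,\tfrac{\d\omega}\pi.
\end{equation}

\begin{Proposition}\label{prop_split}
The bounded operator $K^\theta:=W_-^\theta-1-\frac12(1-iU)(S^\theta-1)$ satisfies
\begin{equation}\label{eq_K}
(\gamma_nK^\theta f)_k
=\frac1{\pi i}\sum_j\int_{I_j\setminus I_k}w_k^n\,m_{kj}\,\hat f_j\,\d\lambda,
\quad f\in\Drond,~n\in\N.
\end{equation}
\end{Proposition}

\begin{proof}
Take the component $k$ of \eqref{eq_LS} for $W_-^\theta$, and split the integral into
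the parts over $I_k$ and $\R\setminus I_k$. Set $g:=(S^\theta-1)f$. By Lemma
\ref{lemma_S}, \eqref{eq_boundary} and \eqref{eq_U}, the first part is
$$
\frac1{2\pi}\int_{I_k}w_k^n\,\hat g_k\,\frac{\d\lambda}{|q_k|}
=\frac12\int_0^\pi\e^{-in\omega}g_k(\omega)\,\tfrac{\d\omega}\pi
=\tfrac12\big(\gamma_n(1-iU)g\big)_k.
$$
Outside $I_k$ one has $(Q^{-1}\hat f)_k=0$, so the second part is the right side of
\eqref{eq_K}.
\end{proof}

The operator $U$ is related to $\Xt$ and $\Dt$ by the following lemma. It does not
involve the potential, and it is proved in the Appendix.

\begin{Lemma}\label{lemma_U}
The operator $L:=\tanh(\pi\Dt)+i\cosh(\pi\Dt)^{-1}\tanh(\Xt)-iU$ is Hilbert--Schmidt.
\end{Lemma}

\subsection{Remainder term: the closed channels}

\begin{Proposition}\label{prop_HS}
In the nondegenerate cases, $K^\theta$ is Hilbert--Schmidt.
\end{Proposition}

\begin{proof}
By \eqref{eq_energy}, a linear form
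$f\mapsto\frac1{\pi i}\sum_j\int_{I_j}\phi_j\hat f_j\,\d\lambda$ on $\Drond$ has
squared norm $\frac1\pi\sum_j\int_{I_j}|q_j|\,|\phi_j|^2\,\d\lambda$. We use this
twice. First, the form $f\mapsto(\gamma_0W_-^\theta f)_k$ has norm at most $1$, so
\eqref{eq_LS0} gives
\begin{equation}\label{eq_L1}
\frac1\pi\sum_j\int_{I_j}|q_j|\,|m_{kj}|^2\,\d\lambda\le1.
\end{equation}
Secondly, by \eqref{eq_parseval}, $\|K^\theta\|_{\rm HS}^2$ is the sum over $k$ and
$n$ of the squared norms of the forms \eqref{eq_K}, the terms with $n\ge1$ being
counted twice. For $\lambda\notin\overline{I_k}$ we have
$$
1+2\sum_{n\ge1}w_k^{2n}=\frac{1+w_k^2}{1-w_k^2}=\frac{|\lambda-\lambda_k|}{|q_k|}\,,
$$
and therefore
$$
\|K^\theta\|_{\rm HS}^2=\frac1\pi\sum_{j,k}\int_{I_j\setminus I_k}
\frac{|\lambda-\lambda_k|}{|q_k|}\,|q_j|\,|m_{kj}|^2\,\d\lambda.
$$
Only pairs with $\lambda_j\ne\lambda_k$ contribute. Away from the endpoints of $I_k$,
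the first factor is bounded and the integral converges by \eqref{eq_L1}. Near an
endpoint $\tau\in\overline{I_j}$ of $I_k$, the integrand is
$O(|\lambda-\tau|^{-1/2})$ by Proposition \ref{prop_bounded}, so the integral
converges there too.
\end{proof}

\subsection{Formula for the wave operators}

\begin{proof}[Proof of Theorem \ref{thm_fibre}]
By the definitions of $K^\theta$ and $L$, the equality \eqref{eq_main} holds with the
bounded operator
\begin{equation}\label{eq_Kt}
\Kt^\theta=K^\theta+\tfrac12L(S^\theta-1).
\end{equation}
In the nondegenerate cases, both terms are Hilbert--Schmidt by Proposition
\ref{prop_HS} and Lemma \ref{lemma_U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_full}]
The fibres of $\G\,\e^{itH}\e^{-itH_0}\G^*$ are unitary, and they converge strongly to
$W_\pm^\theta$ for each $\theta$. By dominated convergence, $W_\pm$ exist and
$\G W_\pm\G^*=\int_{[0,2\pi]}^\oplus W_\pm^\theta\frac{\d\theta}{2\pi}$. The families
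$W_\pm^\theta$, and hence $S^\theta$ and $\Kt^\theta$, are measurable and uniformly
bounded. It remains to insert \eqref{eq_main}.
\end{proof}

\subsection{Degenerate case}

Formula \eqref{eq_K} is valid in all cases, and it shows that the exception in Theorem
\ref{thm_fibre} is necessary. The proof is in the Appendix. A detailed study of this
case can be found in \cite{NPR}.

\begin{Proposition}\label{prop_degenerate}
In the degenerate case, $\Kt^0$ is not compact.
\end{Proposition}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemma_U}]
We compare integral kernels, in the sense of principal values, on smooth functions
with compact support. The conjugate function operator
$g\mapsto\frac1{2\pi}\pv\int_{-\pi}^\pi\cot\big(\frac{\omega-\omega'}2\big)
g(\omega')\,\d\omega'$ maps $\sin(n\omega)$ to $-\cos(n\omega)$ for $n\ge1$, see
\cite[Chap.~II]{Zyg}. Applying it to the odd extension of $f$, we get
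$$
(Uf)(\omega)=\frac1\pi\pv\int_0^\pi
\frac{\sin(\omega')}{\cos(\omega)-\cos(\omega')}\,f(\omega')\,\d\omega'.
$$
Substitute $\cos(\omega)=\tanh(s)$ and $\cos(\omega')=\tanh(t)$, so that
$\sin(\omega')=\cosh(t)^{-1}=|\d\omega'/\d t|$. This shows that $\U(iU)\U^*$ has
kernel
$$
\frac{i\,a}{\pi\cosh(t)\sinh(s-t)}
\quad\hbox{with}\quad a:=\big(\cosh(s)\cosh(t)\big)^{1/2}.
$$
On the other hand, the integrals \cite[3.981]{GR}
$$
\int_\R\frac{\sin(py)}{\sinh(y/2)}\,\d y=2\pi\tanh(\pi p),\qquad
\int_\R\frac{\cos(py)}{\cosh(y/2)}\,\d y=\frac{2\pi}{\cosh(\pi p)}
$$
show that $\tanh(\pi D)+i\cosh(\pi D)^{-1}\tanh(X)$ has kernel
$$
\frac i{2\pi}\bigg(\frac1{\sinh(\frac{s-t}2)}
+\frac{\tanh(t)}{\cosh(\frac{s-t}2)}\bigg)
=\frac{i\,b}{\pi\cosh(t)\sinh(s-t)}
\quad\hbox{with}\quad b:=\cosh\big(\tfrac{s+t}2\big).
$$
Since $a^2-b^2=\sinh(\frac{s-t}2)^2$, the kernel of $\U L\U^*$ is
$$
-\frac{i\tanh(\frac{s-t}2)}{2\pi(a+b)\cosh(t)}\,.
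$$
Its modulus is at most $\cosh(s)^{-1/2}\cosh(t)^{-3/2}$, which belongs to
$\ltwo(\R^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_degenerate}]
By \eqref{eq_Kt}, it suffices to show that $K^0$ is not compact. Let $j:=N$ and
$k:=N/2$, so that $I_j=(0,4)$ and $I_k=(-4,0)$. The argument leading to
\eqref{eq_kernel} applies also to $Q(0)^*+\vv$. Since $v\ne0$, the kernels of
$Q(0)+\vv$ and of its adjoint are both spanned by one vector $\eta=\xi_j\pm\xi_k$.
Hence $m(\kappa^2)$ has a pole at $\kappa=0$. Its leading coefficient is annihilated
on both sides by $Q(0)+\vv$, so it is a nonzero multiple of
$|\eta\rangle\langle\eta|$. The pole is simple, because $|m_{jj}|\le|q_j|^{-1}$ on
$I_j\setminus\Sigma$ by Lemma \ref{lemma_flux}(a). Thus
$m_{kj}(\lambda)=c\,\lambda^{-1/2}\big(1+o(1)\big)$ as $\lambda\searrow0$, with
$c\ne0$. Moreover, $w_k+w_k^{-1}=2+\lambda$ implies
$w_k(\lambda)\ge\e^{-\sqrt\lambda}$ for $\lambda>0$.

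For small $\varepsilon>0$, let $f^\varepsilon\in\Drond$ correspond to the function
$\varepsilon^{-1/4}\chi_{(\varepsilon,2\varepsilon)}\,\xi_j$ of the energy. By
\eqref{eq_energy}, these vectors are bounded in $\h$, and they tend weakly to $0$ as
$\varepsilon\searrow0$. By \eqref{eq_K}, there is $c'>0$ such that
$|(\gamma_nK^0f^\varepsilon)_k|\ge c'\varepsilon^{1/4}$ for all
$n\le\varepsilon^{-1/2}$. Then \eqref{eq_parseval} gives
$\|K^0f^\varepsilon\|\ge c'$, so $K^0$ is not compact.
\end{proof}

\end{document}
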